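\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\uu}{\mathbf u}
\newcommand{\la}{\lambda}

\begin{document}

\title{\bf A short proof of the removable singularity theorem for a critical elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Lin proved that every positive solution of a two-coupled critical elliptic system in $\RN\setminus\{0\}$ has a nonpositive Pohozaev invariant, and that the invariant vanishes exactly when the singularity is removable. We give a short, self-contained proof that is the same in all dimensions $N\ge3$. After a reduction to radial solutions, the theorem follows from one differential identity, which leads to a Riccati inequality on the real line.
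\end{abstract}

\section{Introduction}

This note is concerned with the critical system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=\mu_1u^{2p-1}+\beta u^{p-1}v^{p}&\text{in }\RN\setminus\{0\},\\
-\Delta v=\mu_2v^{2p-1}+\beta v^{p-1}u^{p}&\text{in }\RN\setminus\{0\},\\
u,v>0,\quad u,v\in C^2(\RN\setminus\{0\}),
\end{cases}
\end{equation}
where $N\ge3$, $\mu_1,\mu_2,\beta>0$ and $2p=2^\ast=\frac{2N}{N-2}$. We call a solution \emph{entire} if both components extend to functions in $C^2(\RN)$, and \emph{singular} otherwise.

System \eqref{sys} is the conformally invariant member of a family of coupled Schr\"odinger systems used in optics and in the theory of Bose--Einstein condensates. Its entire solutions were classified in \cite{ChenLi,GL}: both components are multiples of one standard bubble. For singular solutions, the model is the scalar equation $-\Delta u=u^{2^\ast-1}$ in $\RN\setminus\{0\}$. By the work of Fowler \cite{Fowler} and of Caffarelli, Gidas and Spruck \cite{CGS}, its positive singular solutions are radial and have a negative Pohozaev invariant.

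For a solution of \eqref{sys}, the Pohozaev identity states that
\begin{align}\label{poh}
K(u,v):=\int_{|x|=r}\Big[&\frac{N-2}{2}(uu_r+vv_r)-\frac r2\big(|\nabla u|^2+|\nabla v|^2\big)+r(u_r^2+v_r^2)\nonumber\\
&+\frac{r}{2p}\big(\mu_1u^{2p}+\mu_2v^{2p}+2\beta u^pv^p\big)\Big]\,d\sigma
\end{align}
does not depend on $r>0$. Here $u_r,v_r$ are the radial derivatives. Our purpose is to give a new proof of the main theorem of Chen and Lin \cite{CL}.

\begin{theorem}[Chen--Lin]\label{main}
Every solution $(u,v)$ of \eqref{sys} satisfies $K(u,v)\le0$, and equality holds if and only if $u,v\in C^2(\RN)$.
\end{theorem}

The proof in \cite{CL} reduces \eqref{sys} to an ODE system by moving planes, and then depends on the dimension. For $N\le4$ it shows that the components have no local minima. For $N\ge5$ it tracks the interlacing of their local minima and passes to several limit problems, among them a two-stage blow-up. Both cases end with a decay estimate and elliptic regularity.

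Later, Caju, do \'O and Silva Santos \cite{COS} and Ghergu, Kim and Shahgholian \cite{GKS} studied $-\Delta\uu=|\uu|^{2^\ast-2}\uu$. That system has extra conservation laws, which \eqref{sys} shares only when $N=4$ and $\mu_1=\mu_2=\beta$. Recently Chen, Yang and Yu \cite{CYY} treated the harder problem of \eqref{sys} in a punctured ball. They obtain removability for $N\ge5$, and for $N=4$ under a restriction on $\beta$, again by arguments that depend on the dimension. We do not consider the local problem here, nor the further results of \cite{CL} on the behavior of singular solutions.

The new ingredient in our proof is identity \eqref{key} below. We split the conserved energy $K$ of the ODE system into two parts $H_1,H_2$, each containing half of the coupling term. We then pair $H_i$ with a hyperbolic angle $\eta_i$ that measures the logarithmic slope of the $i$-th component. The function $\Lambda=-H_1\eta_1-H_2\eta_2$ turns out to satisfy
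$$\Lambda'\ge K+c\Lambda^2\quad\text{on }\R,\qquad c>0.$$
If $K\ge0$, this forces $\Lambda\equiv0$, and the solution can then be written down explicitly. No compactness argument or asymptotic analysis is needed, and none of the results quoted above is used.

Several ideas are borrowed. The overall plan, namely radial symmetry followed by Fowler's change of variables, is that of \cite{CGS,CL}. The statements of Theorem \ref{radial} and Lemma \ref{slope} appear in \cite{CL}, and the $H_i$ are modifications of the auxiliary functions $f_i$ introduced there. We prove symmetry by the moving spheres of Li and Zhu \cite{LZ}, as applied to isolated singularities by Li \cite{Li}, with a small-measure argument of the kind used in \cite{BN,CLO}. Identity \eqref{key} is in the spirit of Obata's argument \cite{Obata}, since $H_1$ and $H_2$ are weighted forms of the trace-free Hessians of $u^{-2/(N-2)}$ and $v^{-2/(N-2)}$.

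Section 2 proves radial symmetry, Section 3 derives the identity, and Section 4 completes the proof of Theorem \ref{main}. Throughout, $\delta=\frac{N-2}{2}$, $\sigma_{N-1}$ is the area of the unit sphere, and $\uu=(u_1,u_2)=(u,v)$. We write the system as $-\Delta u_i=g_i(\uu)$, where
$$g_i(s_1,s_2)=\mu_is_i^{2p-1}+\beta s_i^{p-1}s_{3-i}^{p},\qquad i=1,2.$$
On $(0,\infty)^2$, each $g_i$ is positive, smooth and strictly increasing in both variables. Inequalities between vectors are meant componentwise.

\section{Radial symmetry}

The goal of this section is the following result.

\begin{theorem}\label{radial}
Both components of a singular solution of \eqref{sys} are radial about the origin.
\end{theorem}

We use the minimum principle in the following form. Let $B$ be an open ball and $S\subset B$ a finite set. If $h$ is continuous and bounded below on $\overline B\setminus S$, and $-\Delta h\ge0$ in $B\setminus S$ in the sense of distributions, then $h\ge\min_{\partial B}h$. To see this, apply the usual principle to $h+\varepsilon\sum_{y\in S}|x-y|^{2-N}$ and let $\varepsilon\to0$.

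For $z\ne0$ and $0<\la<|z|$, define the inversion and the Kelvin transform
$$x^\la=z+\frac{\la^2(x-z)}{|x-z|^2},\qquad \uu^\la(x)=\Big(\frac{\la}{|x-z|}\Big)^{N-2}\uu(x^\la).$$
The inversion sends the origin to a point $z_\la\in B_\la(z)$. Since $g_i$ is homogeneous of degree $\frac{N+2}{N-2}$, we have $-\Delta u_i^\la=g_i(\uu^\la)$ in $\RN\setminus\{z,z_\la\}$. Also $\uu^\la=\uu$ on $\partial B_\la(z)$. Put $\Omega_\la=B_\la(z)\setminus\{z,z_\la\}$.

\begin{lemma}\label{spheres}
If $\uu$ is singular, then $\uu\le\uu^\la$ in $\Omega_\la$ whenever $0<\la<|z|$.
\end{lemma}

\begin{proof}
Fix $z$ and $0<R<|z|$, and consider $\la\in(0,R]$. Let
$$E_\la=\{x\in\Omega_\la: u_i(x)>u_i^\la(x)\text{ for some }i\}.$$

{\it Step 1. There is $\varepsilon_0>0$, independent of $\la$, such that $|E_\la|<\varepsilon_0$ implies $E_\la=\emptyset$.}

Choose $m,M>0$ with $m\le u_1,u_2\le M$ on $\overline{B_R(z)}$. The minimum principle gives $u_i^\la\ge m$ in $\Omega_\la$. Let $L$ be a Lipschitz constant of $g_1,g_2$ on $[m,M]^2$ for the maximum norm, and let $d=\max_i\sup_{\Omega_\la}(u_i-u_i^\la)^+\le M$. As $g_i$ is increasing,
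$$-\Delta(u_i-u_i^\la)\le g_i(\uu)-g_i(\min\{\uu,\uu^\la\})\le Ld\,\chi_{E_\la}\quad\text{in }\Omega_\la.$$
The Newtonian potential $\psi$ of $\chi_{E_\la}$ is continuous and satisfies $-\Delta\psi=\chi_{E_\la}$ and $0\le\psi\le C_N|E_\la|^{2/N}$. By the minimum principle, $u_i^\la-u_i+Ld\psi\ge0$ in $\Omega_\la$. Hence $d\le C_NL|E_\la|^{2/N}d$, and so $d=0$ when $|E_\la|<\varepsilon_0:=(C_NL)^{-N/2}$.

{\it Step 2. If $E_\la=\emptyset$, then $u_i<u_i^\la$ in $\Omega_\la$ for $i=1,2$.}

Each $u_i^\la-u_i$ is nonnegative and superharmonic in the connected set $\Omega_\la$. If one of them has a zero, it vanishes identically. Then $g_i(\uu^\la)=g_i(\uu)$ for that $i$, and strict monotonicity gives $\uu^\la=\uu$ in $\Omega_\la$. After inversion, the same equality holds in a punctured neighborhood of the origin. But $\uu^\la$ is $C^2$ near the origin, which contradicts the assumption that $\uu$ is singular.

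{\it Step 3. The set $I=\{\la\in(0,R]:E_\la=\emptyset\}$ is all of $(0,R]$.}

It contains all small $\la$ by Step 1, and it is closed in $(0,R]$ by continuity. Let $\la_0\in I$. By Step 2, $\chi_{E_\la}\to0$ almost everywhere as $\la\to\la_0$. Thus $|E_\la|\to0$, and Step 1 shows that $\la\in I$ for $\la$ near $\la_0$. So $I$ is also open in $(0,R]$. Since $R<|z|$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $x\ne y$ with $|x|=|y|$. For $s>0$ take
$$z=x+s(x-y),\qquad \la^2=s(1+s)|x-y|^2.$$
Then $|z|^2=|x|^2+\la^2>\la^2$, $x^\la=y$ and $x\in\Omega_\la$. Lemma \ref{spheres} gives $\uu(x)\le(1+1/s)^{\delta}\,\uu(y)$. Letting $s\to\infty$, and then exchanging $x$ and $y$, we get $\uu(x)=\uu(y)$.
\end{proof}

\section{A key identity via ODE analysis}

Let $\uu$ be a radial solution of \eqref{sys}. Following Fowler, set $w_i(t)=r^\delta u_i(r)$ with $r=e^{-t}$. Writing $g_i$ for $g_i(w_1,w_2)$ from now on, we have
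\begin{equation}\label{ode}
w_i''=\delta^2w_i-g_i,\qquad w_i>0\quad\text{on }\R.
\end{equation}
Define
\begin{equation}\label{defH}
A_i=\delta^2w_i^2-(w_i')^2,\qquad H_i=\frac{w_ig_i}{2p}-\frac{A_i}{2}.
\end{equation}
Substituting $u_i=r^{-\delta}w_i$ and $\partial_ru_i=-r^{-\delta-1}(\delta w_i+w_i')$ in \eqref{poh} gives
\begin{equation}\label{energy}
H_1+H_2\equiv K:=\frac{K(u,v)}{\sigma_{N-1}}.
\end{equation}

\begin{lemma}\label{slope}
The functions $w_i$ and $w_i'$ are bounded on $\R$, and $|w_i'|<\delta w_i$.
\end{lemma}

\begin{proof}
Dropping the coupling term from \eqref{energy}, we get
$$\sum_{i=1}^2\Big(\frac12(w_i')^2+\frac{\mu_i}{2p}w_i^{2p}-\frac{\delta^2}{2}w_i^2\Big)\le K.$$
Since $p>1$, this bounds $w_i$ and $w_i'$. By \eqref{ode},
$$\big(e^{-\delta t}(\delta w_i+w_i')\big)'=-e^{-\delta t}g_i<0,\qquad
\big(e^{\delta t}(\delta w_i-w_i')\big)'=e^{\delta t}g_i>0.$$
The first function in parentheses tends to $0$ at $+\infty$, and the second tends to $0$ at $-\infty$. Hence both are positive.
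\end{proof}

In particular $A_i>0$, and we may define $\eta_i,\Lambda\in C^1(\R)$ by
\begin{equation}\label{defeta}
\frac{w_i'}{w_i}=\delta\tanh\eta_i,\qquad \Lambda=-H_1\eta_1-H_2\eta_2.
\end{equation}

\begin{lemma}\label{identity}
For $i=1,2$ we have
\begin{equation}\label{eta}
\eta_i'=-1-\frac{NH_i}{A_i}.
\end{equation}
Moreover,
\begin{equation}\label{key}
\Lambda'=K+N\sum_{i=1}^2\frac{H_i^2}{A_i}+\frac{\beta\delta}{2}\,w_1^pw_2^p\,(\tanh\eta_1-\tanh\eta_2)(\eta_1-\eta_2).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $\eta_i=\operatorname{artanh}\frac{w_i'}{\delta w_i}$, and use \eqref{ode} and $w_ig_i=pA_i+2pH_i$:
$$\eta_i'=\delta\,\frac{w_iw_i''-(w_i')^2}{A_i}=\delta\,\frac{A_i-w_ig_i}{A_i}=-\delta(p-1)-2p\delta\,\frac{H_i}{A_i}.$$
This is \eqref{eta}, because $\delta(p-1)=1$ and $2p\delta=N$. Next, \eqref{ode} gives $A_1'=2g_1w_1'$, so
$$H_1'=\frac{1}{2p}\big(\mu_1w_1^{2p}+\beta w_1^pw_2^p\big)'-g_1w_1'
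=\frac\beta2\,w_1^pw_2^p\Big(\frac{w_2'}{w_2}-\frac{w_1'}{w_1}\Big).$$
By \eqref{energy} and \eqref{defeta}, it follows that
$$H_2'=-H_1'=\frac{\beta\delta}{2}\,w_1^pw_2^p\,(\tanh\eta_1-\tanh\eta_2).$$
Inserting this, \eqref{eta} and \eqref{energy} into $\Lambda'=-H_1\eta_1'-H_2\eta_2'+H_2'(\eta_1-\eta_2)$ yields \eqref{key}.
\end{proof}

\section{Removable singularity}

\begin{proof}[Proof of Theorem \ref{main}]
If $(u,v)$ is entire, letting $r\to0$ in \eqref{poh} gives $K(u,v)=0$. It remains to show that every singular solution has $K(u,v)<0$. Suppose instead that $(u,v)$ is singular and $K(u,v)\ge0$. By Theorem \ref{radial}, Section 3 applies, with $K\ge0$.

Since $A_i=\delta^2w_i^2/\cosh^2\eta_i$, we have $A_i\eta_i^2\le A_i\sinh^2\eta_i=(w_i')^2$, which is bounded by Lemma \ref{slope}. The Cauchy--Schwarz inequality therefore gives
$$\Lambda^2\le\Big(\sum_{i=1}^2A_i\eta_i^2\Big)\Big(\sum_{i=1}^2\frac{H_i^2}{A_i}\Big)\le C\sum_{i=1}^2\frac{H_i^2}{A_i}.$$
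The last term of \eqref{key} is nonnegative because $\tanh$ is increasing. Hence, with $c=N/C$,
$$\Lambda'\ge K+c\Lambda^2\ge c\Lambda^2\quad\text{on }\R.$$
If $\Lambda$ were positive at some point, then $1/\Lambda$ would be positive from that point on, with $(1/\Lambda)'\le-c$. This is impossible. The function $-\Lambda(-t)$ satisfies the same inequality, so $\Lambda$ is nowhere negative either. Thus $\Lambda\equiv0$.

The three terms on the right of \eqref{key} are nonnegative, so they all vanish. In particular $H_1\equiv H_2\equiv0$ and $\eta_1\equiv\eta_2$. By \eqref{eta}, $\eta_i(t)=t_0-t$ for some $t_0\in\R$. Integrating \eqref{defeta}, we obtain $w_i(t)=c_i(\cosh(t-t_0))^{-\delta}$ with $c_i>0$. With $\epsilon=e^{-t_0}$, this says that
$$u_i(x)=c_i\Big(\frac{2\epsilon}{\epsilon^2+|x|^2}\Big)^{\frac{N-2}{2}},\qquad i=1,2.$$
Both functions are smooth on $\RN$, contrary to the assumption that $(u,v)$ is singular.
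\end{proof}

\begin{remark}\rm
The proof applies to any finite number of components. Consider $-\Delta u_i=\sum_{j}\beta_{ij}u_i^{p-1}u_j^p$ with $\beta_{ij}=\beta_{ji}>0$, and use $\frac{r}{2p}\sum_{i,j}\beta_{ij}u_i^pu_j^p$ as the potential term in \eqref{poh}. The only change is that
$$H_i'=\frac\delta2\sum_j\beta_{ij}w_i^pw_j^p(\tanh\eta_j-\tanh\eta_i).$$
For $\Lambda=-\sum_iH_i\eta_i$, the last term of \eqref{key} then becomes
$$\frac\delta2\sum_{i<j}\beta_{ij}w_i^pw_j^p(\tanh\eta_i-\tanh\eta_j)(\eta_i-\eta_j)\ge0,$$
so Theorem \ref{main} holds for these systems as well.
\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, {\it Bol. Soc. Brasil. Mat.} {\bf 22} (1991), 1--37.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, {\it Comm. Pure Appl. Math.} {\bf 42} (1989), 271--297.

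\bibitem{COS} R. Caju, J. M. do \'O and A. Silva Santos, Qualitative properties of positive singular solutions to nonlinear elliptic systems with critical exponent, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 36} (2019), 1575--1601.

\bibitem{ChenLi} W. Chen and C. Li, Classification of positive solutions for nonlinear differential and integral systems with critical exponents, {\it Acta Math. Sci. Ser. B} {\bf 29} (2009), 949--960.

\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, {\it Comm. Pure Appl. Math.} {\bf 59} (2006), 330--343.

\bibitem{CL} Z. Chen and C.-S. Lin, Removable singularity of positive solutions for a critical elliptic system with isolated singularity, {\it Math. Ann.} {\bf 363} (2015), 501--523; arXiv:1404.1756.

\bibitem{CYY} Z. Chen, H. Yang and J. Yu, Qualitative analysis of positive singular solutions for a critical elliptic system in a punctured ball, arXiv:2606.26517 (2026).

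\bibitem{Fowler} R. H. Fowler, Further studies of Emden's and similar differential equations, {\it Quart. J. Math.} {\bf 2} (1931), 259--288.

\bibitem{GKS} M. Ghergu, S. Kim and H. Shahgholian, Isolated singularities for semilinear elliptic systems with power-law nonlinearity, {\it Anal. PDE} {\bf 13} (2020), 701--739.

\bibitem{GL} Y. Guo and J. Liu, Liouville type theorems for positive solutions of elliptic system in $\RN$, {\it Comm. Partial Differential Equations} {\bf 33} (2008), 263--284.

\bibitem{Li} Y. Y. Li, Conformally invariant fully nonlinear elliptic equations and isolated singularities, {\it J. Funct. Anal.} {\bf 233} (2006), 380--425.

\bibitem{LZ} Y. Y. Li and M. Zhu, Uniqueness theorems through the method of moving spheres, {\it Duke Math. J.} {\bf 80} (1995), 383--417.

\bibitem{Obata} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, {\it J. Differential Geom.} {\bf 6} (1971), 247--258.

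\end{thebibliography}

\end{document}
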